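# The Cox–Ingersoll–Ross process at high frequency: local asymptotics and efficient estimation on both sides of the Feller condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local asymptotic structure of the discretely observed Cox–Ingersoll–Ross process at every parameter value. All three parameters are unknown, the horizon is fixed or growing, and the mesh $\Delta$ tends to zero at an arbitrary speed. When the Feller index $\alpha$ is below 1, the information about $\alpha$ is $\Delta^{\alpha-1}$ times an explicit multiple of the local time at zero. This drift parameter can therefore be estimated faster than $\sqrt T$, and even on a bounded time interval once the path hits zero. At $\alpha=1$ we find logarithmic rates and a family of non-Gaussian limit experiments. We obtain the limit law of the maximum likelihood estimator in every regime and a locally optimal test of the Feller condition. The bounded-horizon theorem extends to general diffusions with a square-root boundary.

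## 1. Introduction

Let
$$dX_t=(a-bX_t)\,dt+\sqrt{2\sigma X_t}\,dB_t,\qquad X_0=x_0>0,$$
with $a,\sigma>0$ and $b\in\mathbb R$. We observe $X$ at the times $t_k=k\Delta$, $0\le k\le n$, where
$$\Delta=\Delta_n\to0,\qquad T=n\Delta\to T_\infty\in(0,\infty].$$
The *Feller index* is $\alpha=a/\sigma$. The process stays positive almost surely if and only if the Feller condition $\alpha\ge1$ holds. We write LAN, LAMN and LAQ for local asymptotic normality, mixed normality and quadraticity.

**Previous results.** Continuous observation was studied by Overbeck [12] and by Ben Alaya and Kebaier [2]. For a fixed mesh, see Overbeck and Rydén [13] and the work of Amengual and Puig-Codina described in [11, Appendix B]. At high frequency, Gobet's theory [6] excludes the square-root coefficient. The best results known to us are the following.

- Ben Alaya, Kebaier and Tran [3] assume that $\sigma$ is known, $T\to\infty$ and $\alpha>(11+\sqrt{89})/2\approx10.22$. They prove LAN for $b>0$, LAQ for $b=0$ if $n\Delta^3\to0$, and LAMN in $b$ for $b<0$ if $\Delta^2e^{-bT}\to0$.
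- Ning [11] recently proved LAN for all $\alpha>1$, with $\sigma$ known, $b>0$ and $T\to\infty$.
- Cheng, Hufnagel and Masuda [5] construct an asymptotically normal estimator of all three parameters in the stationary case with $\alpha>5$.

In all these results the sample retains the drift information of the continuous record. For $a$, that information is proportional to $\int_0^Tdt/X_t$. It has infinite mean at $\alpha=1$, and for $\alpha<1$ it is infinite once the path hits zero. Jenkins [9] studies the corresponding singularity of Wright–Fisher path measures. For $\alpha\le1$, even the optimal high-frequency rates appear to have been unknown.

**What is new.** Theorem 1 identifies the rates and limit experiments for $\alpha\le1$. For $\alpha>1$ it removes the restrictions of [3] on the index and the mesh in the non-ergodic cases. The scale $\sigma$ is unknown throughout. Theorem 2 shows that one estimator attains the rates in all regimes. Theorem 3 shows that the boundary phenomenon is not specific to the affine model.

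## 2. Results

Write $\theta=(\alpha,b,\sigma)$, and let $P^n_\theta$ be the law of the sample. Put $Y=X/\sigma$, so that
$$dY=(\alpha-bY)\,dt+\sqrt{2Y}\,dB.$$
There are four regimes:

- **(F)** $T_\infty<\infty$, with any $b$;
- **(E)** $T_\infty=\infty$ and $b>0$;
- **(C)** $T_\infty=\infty$ and $b=0$;
- **(S)** $T_\infty=\infty$ and $b<0$.

Let $R$ solve $dR=\alpha\,dt+\sqrt{2R}\,dB$ with $R_0=0$. In (S), let $U=\lim_{t\to\infty}e^{bt}Y_t>0$. Put $\Lambda=bT$ in (E) and $\Lambda=\log T$ in (C), and let $D=\log(1/\Delta)$.

For $\alpha<1$, the local time at zero is
$$L_t(Y)=\lim_{\delta\downarrow0}\frac1{\Gamma(\alpha)\delta^\alpha}\int_0^te^{-Y_s/\delta}\,ds.$$
Almost surely this limit exists, and it is positive exactly when $Y$ has hit zero by time $t$ [4, Ch. II]. In (S) we allow $t=\infty$. With $I_\nu$ and $K_0$ the modified Bessel functions, set
$$j_\alpha(z)=-\partial_\alpha^2\log I_{\alpha-1}(z),\qquad c_\alpha=2^{1-\alpha}\int_0^\infty z^\alpha K_0(z)I_{\alpha-1}(z)j_\alpha(z)\,dz .$$
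Lemma 1 below implies that $0<c_\alpha<\infty$ for $0<\alpha<1$.

For $\alpha=1$ in (E) or (C), assume that $D/\Lambda\to\chi\in[0,\infty]$. This always holds along a subsequence. Let $W$ be a Brownian motion independent of $R$, with running maximum $\overline W$, and let $\tau$ be its hitting time of 1. Put $Z=W-\overline W$ in (E) and $Z=W$ in (C).

Define rates $r_i$ and informations $\mathcal I_{ii}$ as follows.

| Coordinate | Case | $r_i^2$ | $\mathcal I_{ii}$ |
|---|---|---|---|
| $\alpha$ $(i=1)$ | $\alpha<1$; (F) or (S) | $\Delta^{\alpha-1}$ | $c_\alpha L_{T_\infty}(Y)$ |
| | $\alpha<1$; (E) | $T\Delta^{\alpha-1}$ | $c_\alpha b^\alpha/\Gamma(\alpha)$ |
| | $\alpha<1$; (C) | $n^{1-\alpha}$ | $c_\alpha L_1(R)$ |
| | $\alpha=1$; (E) with $\chi=0$ | $TD$ | $b/2$ |
| | $\alpha=1$; (E) with $\chi>0$, or (C) (†) | $\Lambda^2/4$ | $\int_0^\tau 1\{Z_s>-\chi\}\,ds$ |
| | $\alpha>1$; (E) or (C) | $\Lambda$ | $1/(2(\alpha-1))$ |
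| $b$ $(i=2)$ | (E) | $T$ | $\alpha/(2b)$ |
| | (C) (†) | $T^2$ | $\frac12\int_0^1R_s\,ds$ |
| | (S) | $e^{-bT}$ | $-U/(2b)$ |
| $\sigma$ $(i=3)$ | always | $n$ | $1/2$ |

The matrix $\mathcal I$ is diagonal, except that $\mathcal I_{12}=\mathcal I_{21}=-1/(2\sqrt b)$ in (E) with $\alpha>1$. In the two rows marked (†) we call the coordinate *exceptional* and set, respectively,
$$\mathcal S_1=\int_0^\tau1\{Z_s>-\chi\}\,dW_s,\qquad \mathcal S_2=(\alpha-R_1)/2 .$$

The table omits $b$ in (F), and it omits $\alpha$ when $\alpha\ge1$ in (F) or (S). We call these coordinates *inactive*. They cannot be estimated consistently, because by Girsanov's theorem changing them gives equivalent laws for the continuous record. The same applies to $\alpha<1$ on the event that zero is not hit. For an inactive coordinate we set $r_i=1$ and $h_i=0$, and we delete it from the vectors and matrices in the theorems.

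**Theorem 1.** Fix any $\theta$ and let $\theta_n(h)=(\alpha+h_1/r_1,\ b+h_2/r_2,\ \sigma e^{h_3/r_3})$. There are statistics $\mathcal S_n,\mathcal I_n$, defined in Section 5, such that under $P_\theta$, uniformly for bounded $h$,
$$\log\frac{dP^n_{\theta_n(h)}}{dP^n_\theta}=h^\top\mathcal S_n-\tfrac12h^\top\mathcal I_nh+o_P(1),\qquad(\mathcal S_n,\mathcal I_n)\Rightarrow(\mathcal S,\mathcal I).\tag{1}$$
Given $\mathcal I$ and the exceptional coordinates of $\mathcal S$, the other coordinates are centred Gaussian, with covariance the corresponding block of $\mathcal I$. In (F) the convergence is stable, and $\mathcal S$ is $N(0,\mathcal I)$ given $X$.

Moreover, $E\exp(h^\top\mathcal S-\frac12h^\top\mathcal Ih)=1$, except when $\alpha=1$, $\chi=\infty$ and $h_1<0$. In that case the expectation is $e^{2h_1}$.

Thus the model is LAN or LAMN when no coordinate is exceptional. Otherwise it is LAQ, apart from the one case where contiguity fails. In every case $r_1^2=o(n)$, so the rates for $a$ and $\alpha$ coincide.

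**Theorem 2.** Let $\hat\theta$ maximize the exact likelihood over a compact box in $(0,\infty)\times\mathbb R\times(0,\infty)$ that has $\theta$ in its interior. Then
$$\big(r_1(\hat\alpha-\alpha),\ r_2(\hat b-b),\ r_3\log(\hat\sigma/\sigma)\big)^\top=\mathcal I_n^{-1}\mathcal S_n+o_P(1).\tag{2}$$
For $\alpha<1$ in (F) or (S), the first coordinate of (2) is asserted on the event $\Omega_0=\{L_{T_\infty}(Y)>0\}$.

Let $\hat J,\hat V$ be the statistics (8) evaluated at $\hat\theta$, and put $\hat\kappa=(\hat J-T^2/(4\hat V))_+^{1/2}$. If the coordinate $\alpha$ is neither inactive nor exceptional, then
$$\hat\kappa\,(\hat\alpha-\alpha)\Rightarrow N(0,1).\tag{3}$$
In (F) and (S), this holds conditionally on $\Omega_0$.

In the LAN and LAMN cases with invertible information, (2) is efficiency in the sense of the convolution theorem [8].

For example, suppose $b>0$ and $\log(1/\Delta)=o(T)$. Then the model is LAN and $\hat\theta$ is efficient at every $\alpha>0$. Consider the test that rejects the Feller condition when $\hat\kappa(\hat\alpha-1)$ is below the lower normal $p$-quantile. It has pointwise asymptotic level $p$ and is consistent. By Le Cam's third lemma and the Neyman–Pearson lemma, it is asymptotically most powerful against the alternatives $\alpha=1-h/\sqrt{T\log(1/\Delta)}$, $h>0$.

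For the last theorem, let $0<x^*\le\infty$. Let $q$ be smooth on $[0,x^*)$ and positive on $(0,x^*)$, with $q(0)=0$ and $q'(0)=1$. Consider
$$dX=m(\alpha,\sigma,X)\,dt+\sqrt{2\sigma q(X)}\,dB,\qquad X_0=x_0\in(0,x^*),$$
where $m$ is smooth and $m(\alpha,\sigma,0)=\alpha\sigma$. Let $(\alpha,\sigma)$ range over an open subset of $(0,1)\times(0,\infty)$ on which $x^*$ is not reached in finite time. Put
$$\varphi(x)=\Big(\tfrac12\int_0^xq(y)^{-1/2}dy\Big)^2 .$$

**Theorem 3.** Let $T$ be fixed. In this model, (1) holds along every bounded sequence $h_n$, with the rates and stable limit of regime (F) and with $Y=\varphi(X)/\sigma$. Statements (2) and (3) hold for the CIR estimator computed from the data $\varphi(X_{t_k})$, over a box with $(\alpha,0,\sigma)$ in its interior. This estimator does not use $m$.

Theorem 3 covers, for instance, Wright–Fisher diffusions with mutation and selection for which the boundary 1 is inaccessible.

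## 3. The likelihood

Constants $c,C$ are uniform for parameters in compact sets and small $\Delta$. We use Lenglart's inequality in two forms. A martingale with bracket $O_P(x_n^2)$ is $O_P(x_n)$, and a sum of nonnegative terms with compensator $O_P(x_n)$ is $O_P(x_n)$. Both also hold with $o_P$.

Put
$$\mu_t=\Big(\int_0^te^{-bs}ds\Big)^{-1},\qquad\lambda_t=e^{-bt}\mu_t=\Big(\int_0^te^{bs}ds\Big)^{-1}.$$
Both decrease in $t$. Given $Y_0=y$, the variable $\eta=\mu_tY_t$ is Gamma$(\alpha+N)$, where $N$ is Poisson with mean $\xi=\lambda_ty$. Its density is
$$\eta^{\alpha-1}\Phi(\xi,\eta)=\Big(\frac\eta\xi\Big)^{\frac{\alpha-1}2}e^{-\xi-\eta}I_{\alpha-1}(2\sqrt{\xi\eta}),\qquad\Phi(\xi,\eta)=\sum_{i\ge0}\frac{e^{-\xi}\xi^i}{i!}\frac{e^{-\eta}\eta^i}{\Gamma(\alpha+i)}.\tag{4}$$
Consequently
$$E\eta=\xi+\alpha,\qquad\operatorname{Var}\eta=2\xi+\alpha,\qquad P(\eta\le\xi/4)\le e^{\xi/4}Ee^{-\eta}\le e^{-\xi/4}.\tag{5}$$
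Let $\Pi_t$ be the semigroup of $Y$. Since $\eta$ dominates a Gamma$(\alpha)$ variable, every decreasing $f\ge0$ satisfies
$$\Pi_tf(y)\le\frac{\mu_t^\alpha}{\Gamma(\alpha)}\int_0^\infty f(x)x^{\alpha-1}e^{-\mu_tx}dx.\tag{6}$$

We use the coordinates $\vartheta=(\alpha,b,\gamma)$, where
$$\gamma=\log\sigma+\log\frac{\sinh(b\Delta/2)}{b\Delta/2}.$$
In these coordinates,
$$\xi_k=\lambda_\Delta Y_{t_{k-1}}=e^{-\gamma-b\Delta/2}\frac{X_{t_{k-1}}}\Delta,\qquad\eta_k=\mu_\Delta Y_{t_k}=e^{-\gamma+b\Delta/2}\frac{X_{t_k}}\Delta ,$$
and $z_k=2\sqrt{\xi_k\eta_k}$ depends only on $\gamma$ and the data. Set $H(\alpha,z)=\log(\sqrt{2\pi z}\,e^{-z}I_{\alpha-1}(z))$. By (4), the log-likelihood is, up to a parameter-free term, $\ell=\sum_{k=1}^n\ell_k$ with
$$\ell_k=\frac\alpha2\log\frac{\eta_k}{\xi_k}-\frac\gamma2-(\sqrt{\eta_k}-\sqrt{\xi_k})^2+H(\alpha,z_k).\tag{7}$$
Define
$$\begin{aligned}J&=\sum_kj_\alpha(z_k),& V&=\frac{\Delta^2}4\sum_k(\xi_k+\eta_k),\\ G&=\frac\Delta2\sum_k(\eta_k-\xi_k),\qquad& Q&=\sum_k(\sqrt{\eta_k}-\sqrt{\xi_k})^2.\end{aligned}\tag{8}$$

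**Lemma 1.** For all $z>0$ we have $c/(1+z)\le j_\alpha(z)\le C/(1+z)$, and $j_\alpha(z)=1/z+O(z^{-2})$ as $z\to\infty$. If $i\ge2$ or $l\ge1$, then
$$|\partial_\alpha^i(z\partial_z)^lH|\le C_{i,l}/(1+z).$$

*Proof.* By the power series of $I_{\alpha-1}$, the function $H-(\alpha-\frac12)\log z$ is smooth on $(0,\infty)\times[0,\infty)$. Hankel's expansion [7, §10.40] gives
$$H=-\frac{4(\alpha-1)^2-1}{8z}+O(|z|^{-2})\qquad(z\to\infty),$$
uniformly for bounded complex $\alpha$ and $|\arg z|\le\pi/4$. Cauchy's estimates let us differentiate this expansion.

It remains to show $j_\alpha>0$, which is the classical log-concavity of $I_\nu$ in $\nu>-1$. The product formula [7, (10.31.3)] reads
$$I_{\nu+t}(z)I_{\nu-t}(z)=\Big(\frac z2\Big)^{2\nu}\sum_{i\ge0}\frac{(2\nu+i+1)_i\,(z^2/4)^i}{i!\,\Gamma(\nu+t+i+1)\Gamma(\nu-t+i+1)}.$$
Its terms are positive at $t=0$. Differentiating its logarithm twice at $t=0$ expresses $j_\alpha(z)$ as a weighted average of the positive numbers $(\log\Gamma)''(\alpha+i)$. ∎

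Let $g(\xi)=E[j_\alpha(z_k)\mid\xi_k=\xi]$ and $\bar J=\sum_kg(\xi_k)$. On $\{\eta>\xi/4\}$, the variable $z=2\sqrt{\xi\eta}$ satisfies $z>\xi$ and $|1/z-1/(2\xi)|\le C|\eta-\xi|/\xi^2$. So Lemma 1 and (5) give
$$g(\xi)\le\frac C{1+\xi},\qquad g(\xi)=\frac1{2\xi}+O(\xi^{-3/2}),\qquad E[(1+z_k)^{-2}\mid\xi_k]\le\frac C{(1+\xi_k)^2}.\tag{9}$$

**Lemma 2.** Evaluate all statistics at the true parameter, which may vary with $n$ in a compact set. Then $\partial_\alpha\ell$ is a martingale with bracket $\bar J$. If $\bar J=O_P(r^2)$, then $\partial_\alpha\ell$ and $J-\bar J$ are $O_P(r)$. Furthermore,
$$\partial_b\ell=\frac{\alpha T}2-G,\qquad E(\partial_b\ell)^2=EV,\qquad\partial_\gamma\ell=O_P(\sqrt n),\qquad Q=\frac n2+O_P(\sqrt n+J).$$

*Proof.* Each transition law is a marginal of the exponential family formed by $(N,X_{t_k})$, so we may differentiate under the integral. Hence $\nabla\ell_k$ has conditional mean zero, and its conditional covariance is the conditional mean of $-\nabla^2\ell_k$. This gives the claims about $\partial_\alpha\ell$ and $\partial_b\ell$. Since $j_\alpha$ is bounded, the martingale $J-\bar J$ has bracket at most $C\bar J$.

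Next,
$$\partial_\gamma\ell_k=(\sqrt{\eta_k}-\sqrt{\xi_k})^2-\tfrac12-z\partial_zH,\qquad-\partial_\gamma^2\ell_k=(\sqrt{\eta_k}-\sqrt{\xi_k})^2+(z\partial_z)^2H.$$
These differ by a bounded quantity and the first is centred, so $\partial_\gamma\ell_k$ has bounded conditional variance. Summing the first identity gives the claim about $Q$. ∎

## 4. Limits of the information

Call a sequence $\theta_n=(\alpha_n,b_n,\sigma_n)\to\theta$ *admissible* if:

- $r_1(\alpha_n-\alpha)$ and $r_2(b_n-b)$ are bounded;
- $\alpha_n=\alpha$ when $\alpha=1$ or when this coordinate is inactive;
- $b_n=b$ in (F) and (C).

In this section probabilities and statistics are taken at $\theta_n$, while rates and limits are taken at $\theta$.

**Proposition 3.** For an admissible sequence, $\bar J=O_P(r_1^2)$, $EV=O(r_2^2)$ and $r_2^2/V=O_P(1)$. For the active coordinates, the following convergences hold jointly:

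- $J/r_1^2\Rightarrow\mathcal I_{11}$ and $V/r_2^2\Rightarrow\mathcal I_{22}$;
- $\partial_b\ell/r_2\Rightarrow\mathcal S_2$ in (C);
- $\partial_\alpha\ell/r_1\Rightarrow\mathcal S_1$ if $\alpha=1$.

In (F) they hold jointly with the path $X$. If $\theta_n=\theta$ and $\alpha<1$, then $J/r_1^2$ converges in probability in (F) and (S).

By Lemma 2, it suffices to prove this with $\bar J$ in place of $J$.

### 4.1. Paths and the coordinate $b$

By tightness and uniqueness in law, the law of $Y$ on $C[0,\infty)$ depends continuously on $(\alpha,b,Y_0)$, including at $Y_0=0$. Also,
$$V=(1+O(\Delta))\,\frac\Delta4\sum_k(Y_{t_{k-1}}+Y_{t_k}),$$
so (5) gives $EV=O(r_2^2)$.

In (F), it follows that $V\Rightarrow\frac12\int_0^{T_\infty}Y_t\,dt>0$.

In (C), the process $(Y_{Tt}/T)_{t\ge0}$ solves the same equation as $Y$ and starts from $Y_0/T$, so it converges to $R$. Since $\partial_b\ell=(\alpha_nT-Y_T+Y_0)/2$, both limits for the coordinate $b$ follow.

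In (S), a time change gives $e^{b_nt}Y_t=Y^0(1/\lambda_t)$, where $Y^0$ solves the equation with $b=0$ and $1/\lambda_t\uparrow1/|b_n|$. So $(e^{b_nt}Y_t)_t$ converges in law in $C[0,\infty]$, and the limit has terminal value $U>0$. Since $(b_n-b)T\to0$, we obtain $V/r_2^2\Rightarrow-U/(2b)$.

If $\alpha\ge1$ in (F) or (S), these limiting paths are strictly positive. Hence $\bar J\le C\Delta\sum_k1/Y_{t_{k-1}}=O_P(1)$, which settles the inactive case.

In (E), let $f$ be Lipschitz. The comparison theorem and the formula for the mean show that $\Pi_tf$ has Lipschitz constant at most $e^{-b_nt}\operatorname{Lip}(f)$. As $\operatorname{Var}Y_s$ is bounded, $|\operatorname{Cov}(f(Y_s),f(Y_{s+t}))|\le Ce^{-b_nt}$. With (4), this gives
$$\frac1n\sum_kf(Y_{t_k})\to\frac{b^\alpha}{\Gamma(\alpha)}\int_0^\infty f(y)y^{\alpha-1}e^{-by}dy\quad\text{in probability}.\tag{10}$$
Taking $f(y)=y$ yields $V/T\to\alpha/(2b)$.

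### 4.2. The case $\alpha<1$

Rescaling turns (C) into (F) with horizon 1, mesh $1/n$ and a starting point tending to zero. The estimates below are uniform in the starting point, so they cover this case. Put $T_*=T$ in (E) and $T_*=1$ otherwise, so that $r_1^2=T_*\Delta^{\alpha-1}$. For $p$ in a compact subset of $(0,1)$,
$$\Delta\sum_{k=1}^n\mu_{t_k}^p\le\int_0^T\mu_t^p\,dt\le CT_*.\tag{11}$$

For a function with $0\le f(\xi)\le C/(1+\xi)$, write
$$f^\varepsilon(y)=\varepsilon^{-\alpha_n}f(y/\varepsilon),\qquad[f]=\int_0^\infty f(\xi)\xi^{\alpha_n-1}d\xi .$$
We claim that, uniformly in $y$,
$$\Pi_tf^\varepsilon(y)\le C\mu_t^{\alpha_n},\qquad\big|\Pi_tf^\varepsilon(y)-[f]\,\mu_t^{\alpha_n}\Phi(\lambda_ty,0)\big|\le C\varepsilon^{1-\alpha_n}\mu_t.\tag{12}$$
The first bound is (6), applied to the decreasing majorant of $f$. The difference in the second equals
$$\mu_t^{\alpha_n}\int_0^\infty f^\varepsilon(x)\,x^{\alpha_n-1}\{\Phi(\lambda_ty,\mu_tx)-\Phi(\lambda_ty,0)\}\,dx,$$
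and $f^\varepsilon(x)\le C\varepsilon^{1-\alpha_n}/x$. For $x\le1/\mu_t$, the series (4) bounds the braces by $C\mu_tx$, which gives the required bound. For $x>1/\mu_t$ we treat the two terms separately. The first integrates $f^\varepsilon\le C\varepsilon^{1-\alpha_n}\mu_t$ against a probability density. The second is at most $C\varepsilon^{1-\alpha_n}\mu_t^{\alpha_n}\int_{1/\mu_t}^\infty x^{\alpha_n-2}dx$, which has the same order. This proves (12).

Using (4) and substituting $\xi=ze^s/2$, $\eta=ze^{-s}/2$, we get
$$[g]=\int_0^\infty j_{\alpha_n}(z)\,(z/2)^{\alpha_n}I_{\alpha_n-1}(z)\int_{\mathbb R}e^{-z\cosh s}\,ds\,dz=c_{\alpha_n}.$$
By dominated convergence, $c_{\alpha_n}\to c_\alpha$.

Let $f_0(\xi)=e^{-\xi}/\Gamma(\alpha_n)$, so that $[f_0]=1$. Put $\varepsilon=1/\lambda_\Delta\sim\Delta$, fix $\delta>0$, and set $F=g^\varepsilon-c_{\alpha_n}f_0^\delta$. The main terms in (12) cancel in $\Pi_tF$. Taking the geometric mean of the two bounds gives, for large $n$,
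$$\|\Pi_tF\|_\infty\le C\delta^{(1-\alpha_n)/2}\mu_t^{(1+\alpha_n)/2}.$$
We also have $\Pi_t|F|\le C\mu_t^{\alpha_n}$ and $\Delta\|F\|_\infty\to0$. By the Markov property and (11),
$$\begin{aligned}E\Big(\Delta\sum_{k<n}F(Y_{t_k})\Big)^2&\le\Big(\Delta\sum_{k<n}E|F(Y_{t_k})|\Big)\Big(\Delta\|F\|_\infty+2\Delta\sum_{k=1}^n\|\Pi_{t_k}F\|_\infty\Big)\\&\le CT_*^2\big(\delta^{(1-\alpha)/2}+o(1)\big).\end{aligned}\tag{13}$$

Admissibility gives $\Delta^{\alpha_n-\alpha}\to1$, and therefore
$$\frac{\bar J}{r_1^2}=(1+o(1))\,\frac\Delta{T_*}\sum_{k<n}g^\varepsilon(Y_{t_k}).$$
By (13), we may replace $g^\varepsilon$ by $c_{\alpha_n}f_0^\delta$, provided we let $n\to\infty$ first and then $\delta\to0$.

In (F), (S) and (C), Section 4.1 shows that the resulting Riemann sum converges, jointly with the path, to the time integral of $c_\alpha f_0^\delta$ along the limiting path. In (S), its tail is negligible because the paths grow exponentially. Letting $\delta\to0$ gives $c_\alpha L_{T_\infty}(Y)$, or $c_\alpha L_1(R)$ in (C). If $\theta_n=\theta$ in (F) or (S), both of these limits hold almost surely, so $\bar J/r_1^2$ converges in probability.

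In (E), (10) gives the limit $c_\alpha(\delta+1/b)^{-\alpha}/\Gamma(\alpha)$, which tends to $c_\alpha b^\alpha/\Gamma(\alpha)$.

### 4.3. The case $\alpha\ge1$ in (E) and (C)

Put
$$M_t=\int_0^t\frac{dB_s}{\sqrt{2Y_s}},\qquad M_t^*=\int_0^t1\{Y_s>\Delta\}\,dM_s,$$
and let $A$ and $A^*$ be their brackets. Itô's formula gives
$$\log Y_t+b_nt=\log Y_0+2M_t+2(\alpha_n-1)A_t.\tag{14}$$
A cutoff of the continuous score is also used in [11]. The next lemma shows that the sampled score itself behaves like the continuous score cut off at level $\Delta$.

**Lemma 4.** Given the path up to time $t_{k-1}$, the expectation of
$$\big(\partial_\alpha\ell_k-(M^*_{t_k}-M^*_{t_{k-1}})\big)^2+\big|g(\xi_k)-(A^*_{t_k}-A^*_{t_{k-1}})\big|$$
is at most $C(1+\xi_k)^{-3/2}$.

*Proof.* Take $k=1$ and $Y_0=y$, and drop subscripts. Since $g\le C$ and $A^*_\Delta\le1/2$, we may assume $\xi\ge100$. Let $\Sigma=(\eta-\xi-\alpha)/(2\xi)$. We have $\operatorname{Cov}(\partial_\alpha\ell_1,\eta)=\partial_\alpha E\eta=1$, so (5) and (9) give
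$$E(\partial_\alpha\ell_1-\Sigma)^2=g(\xi)-\frac1\xi+\frac{2\xi+\alpha}{4\xi^2}=O(\xi^{-3/2}).$$
With $N_t=e^{bt}Y_t/y$,
$$\Sigma=\int_0^\Delta N_t\,dM_t,\qquad\frac1{2\xi}=\int_0^\Delta N_t\,dA_t .$$
For $t\le\Delta$, (5) gives $E(N_t-1)^2\le C/\xi$ and $P(N_t\le1/4)\le e^{-\xi/4}$.

Bound $E(\Sigma-M^*_\Delta)^2$ and $E|1/(2\xi)-A^*_\Delta|$ by time integrals, using the Itô isometry for the first. On $\{N_t>1/4\}$ we have $Y_t>\Delta$ and $1/Y_t\le C/(\xi\Delta)$. This event therefore contributes $O(\xi^{-2})$ and $O(\xi^{-3/2})$, respectively. On its complement both integrands are $O(1/\Delta)$, so the contributions are $O(e^{-\xi/4})$. ∎

Let $e_n=\sum_k(1+\xi_k)^{-3/2}$. Since $1/\min_{[0,1]}Y=O_P(1)$, the terms with $t_{k-1}\le1$ contribute $O_P(\Delta^{1/2})$. For $t\ge1$, (6) gives
$$E(1+\lambda_\Delta Y_t)^{-3/2}\le C(\Delta\mu_t)^p,$$
with $p=1$ if $\alpha=1$, and with any $p\in(1,\alpha\wedge\frac32)$ if $\alpha>1$. Since $\int_1^T\mu_t\,dt=O(\Lambda)$, we get $e_n=O_P(\Lambda)$ if $\alpha=1$ and $e_n=o_P(\Lambda)$ if $\alpha>1$. In all cases $e_n=o_P(r_1^2)$, so
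$$\partial_\alpha\ell=M_T^*+o_P(r_1),\qquad\bar J=A_T^*+o_P(r_1^2).\tag{15}$$

We also use two bounds, valid along any sequence $t=t(n)\to\infty$:
$$\log(\mu_tY_t)=O_P(1),\qquad\sup_{s\le t}Y_s=O_P(t).\tag{16}$$
The first follows from (4). The second is Doob's inequality for the submartingale $Y_t+b_n\int_0^tY_s\,ds$, whose mean is $Y_0+\alpha_nt$.

**(a) $\alpha>1$.** By (14) and (16),
$$2M_T+2(\alpha_n-1)A_T=\Lambda(1+o_P(1)).$$
Since $M$ is a time-changed Brownian motion, $|M_T|\le\delta A_T+O_P(1)$ for every $\delta>0$. Hence $A_T/\Lambda\to1/(2(\alpha-1))$.

With probability tending to one, $A_1=A_1^*$. By (6), the increment of $A-A^*$ over $[1,T]$ has mean $O(\Delta^{\alpha_n-1}\Lambda)$. So $A^*_T/\Lambda$ has the same limit.

**(b) $\alpha=1$, regime (E), $\chi=0$.** Let $\zeta_t=(\log Y_t+D)^+$. Applying Itô's formula to (14) gives
$$2A_T^*=b_n\int_0^T\zeta_t\,dt+\tfrac12(\zeta_T^2-\zeta_0^2)-2\int_0^T\zeta_t\,dM_t.$$
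By (5) and (6), $E|\log Y_t|\le C(1+\log^+(1/t))$ and $E(\log Y_T)^2\le C$. So the first two terms sum to $b_nTD+O(T+D)$ in $L^1$.

The stochastic integral has bracket at most $2D^2A_T^*+CT$. This is bounded for each $n$, so the integral is centred and $EA_T^*=O(TD)$. The integral is therefore $O_P(\sqrt{TD^3})$, which is $o_P(TD)$ because $D=o(T)$. Thus $A_T^*/(TD)\to b/2$. The martingale central limit theorem gives $M_T^*/r_1\Rightarrow N(0,b/2)$.

**(c) $\alpha=1$, remaining cases.** We use the logarithmic scaling familiar from the windings of planar Brownian motion and random walks [1, 14]. Here $r_1=\Lambda/2$. Put $s(t)=A_t/r_1^2$ and write $M_t/r_1=W^n_{s(t)}$, where $W^n$ is a Brownian motion. Define $\tau^n$ and $Z^n$ from $W^n$ as in Section 2. By (14),
$$W^n_{s(t)}=(\log Y_t+b_nt-\log Y_0)/\Lambda.$$

In (C), (16) gives $\overline W{}^n_{s(T)}\to1$ in probability. In (E), it gives $\overline W{}^n_{s(xT)}\to x$ for each $x\in[0,1]$, and monotonicity makes this uniform in $x$. Brownian hitting times are continuous in probability in the level. So in both regimes
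$$s(T)-\tau^n\to0,\qquad\sup_{t\le T}\big|\Lambda^{-1}\log Y_t-Z^n_{s(t)}\big|\to0$$
in probability.

The condition $Y_t>\Delta$ reads $\Lambda^{-1}\log Y_t>-D/\Lambda$. The process $Z$ is locally bounded and spends zero time at any given level. Hence the integrand of $M_T^*/r_1$ with respect to $W^n$ differs from $1\{s\le\tau^n,\ Z_s^n>-\chi\}$ on a set of Lebesgue measure $o_P(1)$. Both integrands are adapted indicators, so
$$\Big(\frac{M_T^*}{r_1},\frac{A_T^*}{r_1^2}\Big)=\Big(\int_0^{\tau^n}1\{Z^n_s>-\chi\}\,dW^n_s,\ \int_0^{\tau^n}1\{Z^n_s>-\chi\}\,ds\Big)+o_P(1).\tag{17}$$

It remains to prove independence from $R$ in (C). Let $T'=T/\log T$. Since $\log T'/\log T\to1$, the same argument gives (17) with $T'$ in place of $T$ on the left. So the pair in (17) is, up to $o_P(1)$, a function of the path before $T'$. Given that path, $(Y_{T'+Tt}/T)_{t\le1}$ starts from $Y_{T'}/T\to0$, so its conditional law tends to that of $R$. By tightness, it is uniformly within $o_P(1)$ of $(Y_{Tt}/T)_{t\le1}$. This gives the independence.

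Together with (15), cases (a)–(c) complete the proof of Proposition 3. ∎

## 5. Proof of Theorem 1

Let $\mathcal S_n=(\partial_\alpha\ell/r_1,\ \partial_b\ell/r_2,\ \partial_\gamma\ell/r_3)^\top$. Let $\mathcal I_n$ have diagonal $(J/r_1^2,\ V/r_2^2,\ 1/2)$ and the same off-diagonal entries as $\mathcal I$.

**Step 1: the Hessian.** Let the true parameter follow an admissible sequence. By Lemma 2 and Proposition 3, $(\mathcal S_n,\mathcal I_n)$ is tight, and
$$J=o_P(n),\qquad T=O_P(V),\qquad\frac Qn\to\frac12,\qquad G=O_P(T+\sqrt V)=o_P(\sqrt{nV}).\tag{18}$$

Displace $\vartheta$ by a bounded vector $(u,v,w)$ that keeps the index bounded away from zero, and mark the displaced statistics with primes. With $\epsilon=v\Delta/2$, direct calculation gives
$$Q'=e^{-w}\Big(Q+Gv\frac{\sinh\epsilon}\epsilon+Vv^2\frac{\cosh\epsilon-1}{\epsilon^2}\Big),\tag{19}$$
$$G'=e^{-w}\Big(G\cosh\epsilon+Vv\frac{\sinh\epsilon}\epsilon\Big),\qquad V'=e^{-w}V(1+O(\Delta)).$$
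Lemma 1 gives $cJ\le J'\le CJ$ and $J'=J(1+O(|u|+|w|))$. By (7) and Lemma 1, the Hessian at the displaced point satisfies
$$-\nabla^2\ell'=\begin{pmatrix}J'&-T/2&O(J)\\-T/2&V'&-G'\\O(J)&-G'&Q'+O(J)\end{pmatrix}.$$
Put
$$\mathcal N^2=Ju^2+Vv^2+nw^2,\qquad\mathcal D=\operatorname{diag}(\sqrt J,\sqrt V,\sqrt{n/2}),\qquad\rho=\frac T{2\sqrt{JV}}.$$
By (18), for every fixed $C$ we have, uniformly on $\{\mathcal N\le C\}$,
$$-\mathcal D^{-1}(\nabla^2\ell')\mathcal D^{-1}=\begin{pmatrix}1+O(|u|)&-\rho&0\\-\rho&1&0\\0&0&1\end{pmatrix}+o_P(1).\tag{20}$$

**Step 2: the expansion.** Write $h/r=(h_i/r_i)_i$. For bounded $h$, the displacement $h/r$ has $\mathcal N=O_P(1)$ and $u\to0$. When both drift coordinates are active, $-T/(2r_1r_2)\to\mathcal I_{12}$. So (20) gives, uniformly for bounded $h$,
$$\begin{gathered}\ell(\vartheta+h/r)-\ell(\vartheta)=h^\top\mathcal S_n-\tfrac12h^\top\mathcal I_nh+o_P(1),\\ \mathcal S_n'=\mathcal S_n-\mathcal I_nh+o_P(1),\qquad\mathcal I_n'=\mathcal I_n+o_P(1).\end{gathered}\tag{21}$$
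Changing $b$ by $O(1/r_2)$ changes $\gamma-\log\sigma$ by $O(\Delta^2/r_2)=o(n^{-1/2})$. This gives the expansion in (1).

**Step 3: the law of the score.** We adapt an argument of Sweeting [15]. Call an active coordinate *free* unless it is $\alpha$ at $\alpha=1$ or $b$ in (C). Let $\Xi_n(\vartheta)$ consist of $\mathcal I_n$, the non-free coordinates of $\mathcal S_n$ and, in (F), the linear interpolation of the sample.

Take $h$ supported on the free coordinates. Then $\vartheta_n=\vartheta+h/r$ is admissible. By Proposition 3, $\Xi_n(\vartheta_n)\Rightarrow\Xi$ under $\vartheta_n$, and the law of $\Xi$ does not depend on $h$.

Apply (21) at $\vartheta_n$ with displacement $-h/r$. The matrix $\mathcal I_n$ has no entries linking free and non-free coordinates, so $\Xi_n(\vartheta)\Rightarrow\Xi$ under $\vartheta_n$ as well. Moreover, $\ell(\vartheta_n)-\ell(\vartheta)$ is tight under $\vartheta_n$. This implies that the likelihood ratios $e^{\ell(\vartheta_n)-\ell(\vartheta)}$ are uniformly integrable under $\vartheta$.

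Let $(\mathcal S,\Xi)$ be any subsequential limit of $(\mathcal S_n,\Xi_n(\vartheta))$ under $\vartheta$. For bounded continuous $f$,
$$E\big[f(\Xi)e^{h^\top\mathcal S-h^\top\mathcal Ih/2}\big]=\lim E_{\vartheta_n}f(\Xi_n(\vartheta))=Ef(\Xi).$$
Thus $E[e^{h^\top\mathcal S}\mid\Xi]=e^{h^\top\mathcal Ih/2}$. So the free coordinates are conditionally Gaussian as asserted, and the limit is unique. The non-free coordinates were identified in Proposition 3. In (F), $\Xi$ contains the path, so the convergence is stable.

**Step 4: the mean of the limiting likelihood ratio.** By conditional normality and the independence of $W$ and $R$, it suffices to treat each exceptional coordinate separately.

For $b$ in (C), the exponential is the Girsanov density that adds the drift $-h_2R$ to $R$. The resulting process does not explode, so the mean is one.

For $\alpha=1$, the mean is the probability that $\tau<\infty$ when $W$ is given the drift $h_11\{Z>-\chi\}$. If $\chi<\infty$, this drift is bounded and vanishes while $W\le-\chi$. So, until it hits 1, the process $W$ keeps returning to $[-\chi,1]$. From there it hits 1 within unit time with probability bounded below. Hence $\tau<\infty$ almost surely. If $\chi=\infty$, the drift is constant and the probability is $\min(1,e^{2h_1})$. ∎

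## 6. Proof of Theorem 2

We first check that
$$1/J=O_P(1),\qquad\mathcal D^{-1}\nabla\ell=O_P(1).\tag{22}$$
For small fixed $t>0$, Lemma 1 gives $J\ge ct/(\Delta+\max_{[0,t]}Y)$. This proves the first claim. The second follows from Lemma 2 and Proposition 3, except for its first coordinate when $\alpha<1$ in (F) or (S).

In that case, $J/r_1^2$ has a positive limit in probability on $\Omega_0$. Off $\Omega_0$, the path stays away from zero, and in (S) it grows exponentially, so $\bar J$ is almost surely bounded in $n$. The inequality $P(|\partial_\alpha\ell|>x,\ \bar J\le C)\le C/x^2$ then completes the proof of (22).

**Localization.** Let $(u,v,w)=\hat\vartheta-\vartheta$, which is bounded. Use (7) and (19), and apply Taylor's formula to $\sum_kH(\alpha,z_k)$ only. This gives
$$\begin{aligned}\ell(\hat\vartheta)-\ell(\vartheta)={}&\nabla\ell\cdot(u,v,w)+\tfrac T2uv-Q(e^{-w}-1+w)-Gv\Big(e^{-w}\frac{\sinh\epsilon}\epsilon-1\Big)\\&-e^{-w}Vv^2\frac{\cosh\epsilon-1}{\epsilon^2}-\tfrac12\tilde Ju^2+O\big(J(|uw|+w^2)\big),\end{aligned}$$
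where $\tilde J\ge cJ$ is the value of $J$ at an intermediate point.

The term containing $G$ is $O(|G|(|vw|+\Delta^2v^2))$. By (18), this term and the last one are $o_P(1)\mathcal N^2$. Hence, with probability tending to one,
$$c\,\mathcal N^2\le\tfrac12\tilde Ju^2+\tfrac12e^{-w}Vv^2+c'nw^2\le\tfrac T2|uv|+O_P(1)\mathcal N+o_P(1)\mathcal N^2.\tag{23}$$
Note that $T|uv|\le\rho(Ju^2+Vv^2)$. We deduce that $\mathcal N=O_P(1)$ by considering three cases.

- In (F), $T|uv|$ is bounded.
- In (C), in (S), and in (E) with $\alpha\le1$, we have $\rho\to0$.
- In (E) with $\alpha>1$, we have $\rho\to\sqrt{1-1/\alpha}<1$. Here (23) first gives $\mathcal N^2=O_P(T)$, so $w\to0$. Lemma 1 gives $\tilde J=J(1+O(|w|))+O(\sum_k(1+z_k)^{-2})$. The last sum is $o_P(T)$, by (9) and the bound on $e_n$. So $\tilde J/J\to1$, and the middle expression in (23) absorbs $\frac T2|uv|$.

**The likelihood equations.** Since $\mathcal N=O_P(1)$, every active coordinate of $\hat\theta$ is consistent, on $\Omega_0$ where this is required. With probability tending to one, each such coordinate is interior to the box, and the corresponding derivative of $\ell$ vanishes at $\hat\vartheta$.

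Expand these equations around $\vartheta$ using (20). The equation for $\gamma$ always decouples. Whenever the equation for $\alpha$ or $b$ is used, we have $\rho\to0$ on the relevant event, so that equation decouples too. The only exception is (E) with $\alpha>1$, where both equations hold and the limiting matrix is invertible. Finally, $\log(\hat\sigma/\sigma)=w+o_P(n^{-1/2})$ as in Step 2. This proves (2).

Step 1 also gives $\hat J/J\to1$ and $\hat V/V\to1$ on the relevant event. So $\hat\kappa^2=J(1-\rho^2)(1+o_P(1))$, and (3) follows from (2) and Theorem 1. In (F) and (S), $\mathcal S_n$ converges jointly with the fixed random variable $L_{T_\infty}(Y)$, so we may condition on $\Omega_0$. ∎

## 7. Proof of Theorem 3

We have $\varphi(x)=x\big(\int_0^1\tilde q(xt^2)^{-1/2}dt\big)^2$, where $\tilde q(x)=q(x)/x$. So $\varphi$ is a smooth increasing diffeomorphism onto its image, with $\varphi'(0)=1$ and $q\varphi'^2=\varphi$. Replace $X$ by $\varphi(X)$, and $x^*$ by the corresponding endpoint. The equation becomes
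$$dX=(\alpha\sigma-X\psi_\theta(X))\,dt+\sqrt{2\sigma X}\,dB,$$
where $\theta=(\alpha,\sigma)$ and $\psi$ is jointly smooth.

Let $\tilde P_\theta$ be the law of this process on $C[0,T]$, and let $P_\theta$ be the CIR law with $b=0$ and the same starting point. Let $\Psi_\theta$ be a primitive of $\psi_\theta$. Girsanov's theorem, localized below $x^*$, and Itô's formula give $d\tilde P_\theta/dP_\theta=\mathcal E_\theta(X)$, where
$$\mathcal E_\theta(X)=1\{\max X<x^*\}\exp\Big\{\frac{\Psi_\theta(X_0)-\Psi_\theta(X_T)}{2\sigma}+\int_0^T\Big(\frac{\alpha\psi_\theta(X_t)+X_t\psi_\theta'(X_t)}2-\frac{X_t\psi_\theta(X_t)^2}{4\sigma}\Big)dt\Big\}.$$
This functional is jointly continuous in $\theta$ and the path, except at paths whose maximum equals $x^*$. Such paths form a $P_\theta$-null set, because $X_T$ has a density and $X$ immediately exceeds any given positive level on reaching it.

Let $\theta_n=\theta_n(h_n)$. Let $X^n$ be the linear interpolation of the sample, and let $\mathcal G_n$ be the $\sigma$-field it generates. Under $P_{\theta_n}$, the pair $(X,X^n)$ converges in law to the pair $(X,X)$ under $P_\theta$. Hence $\mathcal E_{\theta_n}(X)-\mathcal E_\theta(X^n)\to0$ in $P_{\theta_n}$-probability.

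The variables $\mathcal E_{\theta_n}(X)$ are nonnegative, have mean one, and converge in law to a variable with mean one. They are therefore uniformly integrable. As in the transfer arguments of [10, 11], truncate the $\mathcal G_n$-measurable variable $\mathcal E_\theta(X^n)$ at a large constant and use the $L^1$ contraction of conditional expectation. This gives
$$E_{\theta_n}[\mathcal E_{\theta_n}(X)\mid\mathcal G_n]-\mathcal E_\theta(X^n)\to0\quad\text{in }P_{\theta_n}\text{-probability}.$$

By Theorem 1, $P^n_\theta$ is contiguous to $P^n_{\theta_n}$. So this conditional expectation tends to $\mathcal E_\theta(X)$ in $P_\theta$-probability, and hence in $\tilde P_\theta$-probability. The same holds with $h_n=0$. Since $\mathcal E_\theta(X)>0$ almost surely under $\tilde P_\theta$,
$$\frac{d\tilde P^n_{\theta_n}}{d\tilde P^n_\theta}=\frac{dP^n_{\theta_n}}{dP^n_\theta}\cdot\frac{E_{\theta_n}[\mathcal E_{\theta_n}(X)\mid\mathcal G_n]}{E_\theta[\mathcal E_\theta(X)\mid\mathcal G_n]}=\frac{dP^n_{\theta_n}}{dP^n_\theta}\big(1+o_{\tilde P_\theta}(1)\big).$$
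Convergence in probability and stable convergence are preserved under an absolutely continuous change of measure. So (1), (2) and (3) pass from $P_\theta$ to $\tilde P_\theta$. ∎
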